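\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}
\newtheorem*{claim}{Claim}

\title[Abundance near a Moishezon fiber]{Abundance and log pluricanonical representations near a Moishezon fiber}
\author{Claude}
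\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon X\to Y$ be a proper morphism of complex analytic spaces and let $(X,\Delta)$ be a semi-log canonical pair. We prove that $K_X+\Delta$ is $\pi$-semiample near a Moishezon fiber as soon as it is semiample on the normalization of that fiber. For a fiber in Fujiki's class $\mathcal C$, semiampleness on the fiber itself suffices. The morphism need not be projective, K\"ahler, or flat. We also show that one Moishezon fiber forces the relative log pluricanonical representations to be finite. Finally, assuming the recently announced nonvanishing theorem for projective pairs, we show that nefness on a Moishezon fiber implies semiampleness near it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inductive approaches to the abundance conjecture need to know that semiampleness of the log canonical divisor descends from the normalization of a semi-log canonical pair. In the projective case this is due to Fujino \cite{F00} for threefolds, and to Fujino--Gongyo \cite{FG} and Hacon--Xu \cite{HX} in general. Fujino \cite[Theorem 1.1]{F} proved it for projective morphisms of complex analytic spaces, by means of a finiteness theorem for relative log pluricanonical representations \cite[Theorem 1.2]{F}.

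Here we remove the projectivity from both theorems. The hypotheses that replace it concern individual fibers only. Our main result is the following.

\begin{thm}[{Semiampleness near a fiber, cf.~\cite[Theorem 1.1]{F}}]\label{main}
Let $\pi\colon X\to Y$ be a proper morphism of complex analytic spaces, let $W\subset Y$ be compact, and let $(X,\Delta)$ be a semi-log canonical pair with $K_X+\Delta$ $\Q$-Cartier. Assume that for each $y\in W$ the reduced fiber $F=\pi^{-1}(y)$ satisfies one of the following conditions.
\begin{itemize}
\item[(i)] $F$ is Moishezon, and the pull-back of $K_X+\Delta$ to the normalization of $F$ is semiample.
\item[(ii)] $F$ is in Fujiki's class $\mathcal C$, and $(K_X+\Delta)|_F$ is semiample.
\end{itemize}
Then $\cO_X(m(K_X+\Delta))$ is $\pi$-generated over a neighborhood of $W$ for some divisible $m>0$.
\end{thm}

In \cite[Theorem 1.1]{F}, the morphism $\pi$ is projective, and semiampleness is assumed on the normalization of $X$ over a whole neighborhood of $W$. These assumptions imply (i). In Theorem \ref{main}, $W$ may be a point, the fiber may be arbitrarily singular, and the nearby fibers need not be in class $\mathcal C$. For instance, Hopf surfaces degenerate to a non-normal rational surface \cite{Kod}. Examples \ref{ex1} and \ref{ex2} show that ``Moishezon'' cannot be weakened to ``class $\mathcal C$'' in (i), and that ``class $\mathcal C$'' cannot be dropped in (ii).

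For the finiteness theorem, one Moishezon fiber is enough, and no semiampleness is needed.

\begin{thm}[{Finiteness of relative log pluricanonical representations, cf.~\cite[Theorem 1.2]{F}}]\label{fin}
Let $\pi\colon X\to Y$ be a proper morphism from a normal complex analytic space onto a complex variety, and suppose that every irreducible component of $X$ dominates $Y$. Let $(X,\Delta)$ be log canonical with $m(K_X+\Delta)$ Cartier. If some fiber of $\pi$ is Moishezon, then
\[
\rho_m\colon \Bim(X/Y,\Delta)\to\Aut_{\cO_Y}\bigl(\pi_*\cO_X(m(K_X+\Delta))\bigr)
\]
has finite image. Here $\Bim(X/Y,\Delta)$ is the group of crepant bimeromorphic self-maps of $(X,\Delta)$ over $Y$.
\end{thm}

One would like to replace semiampleness in Theorem \ref{main} (i) by nefness. We reduce this to the following statement about projective varieties.

\begin{conj}[Nonvanishing]\label{nv}
If $(T,B)$ is a projective log canonical pair with rational boundary and $K_T+B$ is pseudo-effective, then $\kappa(T,K_T+B)\geq0$.
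\end{conj}

\begin{thm}[{Abundance near a Moishezon fiber, cf.~\cite[Theorem 1.10]{F}}]\label{nef}
Assume Conjecture \ref{nv} in dimensions at most $n$. Let $\pi\colon X\to Y$ be a proper morphism of complex analytic spaces with $\dim X\leq n$, and let $(X,\Delta)$ be semi-log canonical with $K_X+\Delta$ $\Q$-Cartier. If $\pi^{-1}(y)$ is Moishezon and $K_X+\Delta$ has nonnegative degree on every curve in it, then $K_X+\Delta$ is $\pi$-semiample over a neighborhood of $y$.
\end{thm}

Proofs of Conjecture \ref{nv}, and of log abundance for projective pairs, have been announced in all dimensions by OpenAI \cite{OAI} and by Hu--Ji--Liu \cite{HJL}. Granting them, Theorem \ref{nef} holds in every dimension. Its conclusion includes the openness of nefness asked for in \cite[Conjecture 5.2]{F}, for rational boundaries. Theorems \ref{main} and \ref{fin} do not depend on these announcements.

\begin{rem}[Related results]
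For smooth families with $\Delta=0$, Theorem \ref{main} (ii) goes back to Levine \cite{Lev}. For recent results on K\"ahler families, see \cite{HLR} and \cite{CRW}. Das \cite{Das} proved abundance for compact K\"ahler semi-log canonical threefolds. We do not treat the analogue of (i) for K\"ahler fibers. Finiteness for projective pairs with a good minimal model is due to Fujino--Xu \cite{FX}. Such absolute statements do not give Theorem \ref{fin}, because they fail for non-algebraic manifolds, and our general fiber may be non-algebraic.
\end{rem}

\begin{rem}[Method]
We construct sections on an increasing sequence of non-lc subspaces, in the sense of \cite{FST}, supported on the fiber. Hodge theory is applied only to compact spaces lying over that fiber. The lifting step combines Levine's idea of taking a root of the section with the Du Bois lifting argument familiar from \cite{Kaw}. When new log canonical centers appear, we glue along $\PP^1$-links as in \cite{F00} and \cite{Kol}. This requires a finiteness theorem for pairs that are not log canonical, namely Theorem \ref{nonlc}.
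\end{rem}

Section \ref{s2} collects the tools that we need. Section \ref{s3} proves the finiteness theorems. Theorem \ref{main} is proved in Section \ref{s4} and Theorem \ref{nef} in Section \ref{s5}. Section \ref{s6} contains the examples.

\section{Preliminaries}\label{s2}

We follow \cite[Section 2]{F} for singularities of pairs, but we allow arbitrary rational coefficients in a pair $(M,B)$. We write $B=B^+-B^-$ for the decomposition into positive and negative parts, and call the pair \emph{effective} if $B^-=0$. We denote the \emph{log} discrepancy of a divisor $v$ by $a(v)$. Pull-backs of line bundles are often omitted from the notation.

A compact reduced space is \emph{Moishezon} (resp.~in \emph{class $\mathcal C$}) if each irreducible component is bimeromorphic to a projective (resp.~compact K\"ahler) manifold. Both properties pass to spaces projective over the given one. By Stein factorization and norms, semiampleness descends along surjections of compact normal varieties.

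An \emph{snc space} $M$ will be either a manifold, or a union of two manifolds glued transversally along a smooth divisor, the \emph{double locus}. Manifolds may be disconnected. Divisors on $M$ will be supported on a reduced Cartier divisor $\Lambda$ which, together with the double locus, has simple normal crossings on the normalization. Their components are taken on the normalization. Such a divisor is Cartier exactly when its coefficients match along the double locus. The \emph{strata} of $(M,B)$ are the components of $M$ and the irreducible components of intersections of components of $B^{=1}$ and of the double locus. Adjunction gives a pair $(S,B_S)$ on each stratum. For even divisible $m$, restriction of sections of $m(K_M+B)$ to $S$ is the Poincar\'e residue.

\begin{thm}[{\cite[Theorem A (i), (iii)]{Mur}; for (2) see also \cite[Theorem 1.1]{Fvan}}]\label{rel}
Let $p\colon M\to X$ be a projective morphism from an snc space, and let $\Gamma$ be a $\Q$-Cartier boundary supported on $\Lambda$. Let $\cN$ be a line bundle with $\cN\sim_\Q K_M+\Gamma$ locally over $X$.
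\begin{itemize}
\item[(1)] If $D\geq0$ is Cartier and $\Supp D\subset\Supp\Gamma$, then $R^ip_*\cN\to R^ip_*\cN(D)$ is injective.
\item[(2)] If a closed analytic subset of $X$ contains the image of no stratum of $(M,\Gamma)$, then it supports no nonzero local section of $R^ip_*\cN$.
\end{itemize}
\end{thm}

The next lemma is the argument of Esnault--Viehweg \cite{EV} and Ambro \cite{Amb}, carried out in class $\mathcal C$.

\begin{lem}\label{hodge}
Let $E$ be a compact reduced space in class $\mathcal C$, with a $\Q$-divisor $\Xi$. Assume that locally, for distinct coordinates $x_i,y_i,z_i$ on an ambient manifold,
\[
E=\{x_1\cdots x_a=y_1\cdots y_b=0\},\qquad \Xi=\textstyle\sum\xi_i\{z_i=0\},\quad 0<\xi_i\leq1 .
\]
Let $j\colon U\to E$ be the complement of $\Supp\Xi$.
\begin{itemize}
\item[(1)] Let $\cP$ be a line bundle, and let $\theta$ be a section of $\cP^{-r}$ with divisor $r\Xi$, where $r\geq2$. Let $\mathbb V\subset\cP|_U$ be the local system spanned by the sections $e$ with $e^r\theta=1$. Then $H^i(E,j_!\mathbb V)\to H^i(E,\cP)$ is surjective for all $i$.
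\item[(2)] Let $\cN$ be a line bundle with $\cN-(K_E+\Xi)$ semiample, and let $D\geq0$ be Cartier with $\Supp D\subset\Supp\Xi$. Then $H^1(E,\cN)\to H^1(E,\cN(D))$ is injective. Hence every section of $\cN(D)|_D$ extends to $E$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\widetilde E=\Spec\bigoplus_{i=0}^{r-1}\cP^i(\lfloor i\Xi\rfloor)$, and let $\widetilde\Xi$ be the reduced preimage of $\Supp\Xi$. Substituting $z_i=w_i^r$ shows that both spaces are locally finite quotients of unions of coordinate subspaces. So they are Du Bois. They have compatible hyperresolutions by compact K\"ahler manifolds, so the Hodge spectral sequence of the pair degenerates (see \cite{DB}, \cite{Kov}, and, for analytic spaces, \cite{Fjk}, \cite{GNA}). Thus
\[
H^i_c(\widetilde E\setminus\widetilde\Xi,\C)\to H^i(\widetilde E,\mathcal I_{\widetilde\Xi})
\]
is surjective. The degree one summand of $\mathcal I_{\widetilde\Xi}$ is $\cP$. Taking eigenspaces gives (1).

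For (2), we add a general divisor to $\Xi$ and assume that $\cN\sim_\Q K_E+\Xi$. Put $\cP=\omega_E\otimes\cN^{-1}$. The map $j_!\mathbb V\to\cP$ factors through $\cP(-D)$. So (2) follows from (1) by Serre duality \cite{RR}.
\end{proof}

The following is a variant of Hacon's construction of dlt blow-ups (cf.~\cite[Theorem 3.1]{KK}).

\begin{lem}\label{mmp}
Let $S$ be a manifold projective over $U$, where $U$ is an affine variety or a germ of a complex space. Let $B$ be a subboundary with simple normal crossing support and $K_S+B\sim_{\Q,U}0$. Assume that $S$ is covered by Euclidean open sets on which $(S,B)$ is crepant bimeromorphic to an effective pair. Then there is a crepant bimeromorphic contraction over $U$ from $(S,B)$ to a $\Q$-factorial dlt pair, which is an isomorphism outside $\Supp B^-$.
\end{lem}

\begin{proof}
Fix an effective relatively ample divisor $H$ and a component $P$ of $B^-$. Let $S_1$ be an effective model of an open set meeting $P$. A divisor with center in $\Supp B^-$ has log discrepancy greater than one, so it is exceptional over $S_1$. Hence a function $u$ with $\dv u+l(B^-+\varepsilon H)\geq0$ has poles on $S_1$ bounded by $l\varepsilon$ times a fixed divisor. It follows that $\operatorname{ord}_Pu\geq-l\varepsilon b$ for a constant $b$.

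Therefore, for small rational $\varepsilon>0$, the relative stable base locus of
\[
K_S+B^++\varepsilon H\sim_{\Q,U}B^-+\varepsilon H
\]
is exactly $\Supp B^-$. By \cite{BCHM} and \cite{Fmmp}, the minimal model program with scaling for this divisor ends with a good minimal model. It contracts $B^-$ and is an isomorphism outside $\Supp B^-$. It is crepant for $B$ because $K_S+B\sim_{\Q,U}0$.
\end{proof}

\begin{thm}[{$\PP^1$-links, \cite[Proposition 4.37]{Kol}, \cite[Lemma 4.5 and Proposition 4.6]{F}}]\label{link}
Let $(S,B)$ be a $\Q$-factorial dlt pair. Let $f\colon S\to Z$ be a projective surjection of normal quasi-projective varieties, with connected fibers and with $K_S+B\sim_{\Q,f}0$. Assume that $\lfloor B\rfloor$ meets a general fiber in a disconnected set. Then, after shrinking $Z$, the pair is plt and is crepant birational over $Z$ to a pair which is generically a $\PP^1$-fibration over a $Z$-variety. The horizontal boundary of this fibration is the strict transform of $\lfloor B\rfloor$ and has degree two.
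\end{thm}

\section{Finiteness of log pluricanonical representations}\label{s3}

We first exclude translations.

\begin{lem}\label{transl}
Let $x\colon T\to\PP^1$ be a surjection from a compact connected manifold, and let $u\neq0$ be a meromorphic $m$-canonical form on $T$. Suppose that a bimeromorphic self-map $g$ satisfies $g^*u=u$ and $g^*x=x+1$. Then $(T,-\frac1m\dv(u/x^m))$ is not sub-klt in any neighborhood of $x^{-1}(\infty)$.
\end{lem}

\begin{proof}
Suppose that it is, and put $I(b)=\int_{x=b}|u/(dx)^m|^{2/m}$. After a log resolution, the fiber over $\infty$ is covered by finitely many polydiscs on which
\[
1/x=\textstyle\prod z_i^{n_i},\qquad |u/x^m|^{2/m}\leq \mathrm{const}\cdot\prod|z_i|^{2\varepsilon}\,\bigl|\bigwedge dz_i/z_i\bigr|^2
\]
with $\varepsilon>0$. Each polydisc contributes to $I(b)$ at most a constant times the integral of $e^{-2\varepsilon\sum r_i}$ over $\{r_i\geq0,\ \sum n_ir_i=\log|b|\}$. Hence $I(b)\to0$ as $b\to\infty$. But $I(b+l)=I(b)>0$ for very general $b$ and all $l\in\mathbb Z$.
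\end{proof}

To control eigenvalues we integrate over local fields, an idea used by Lo Bianco \cite{LB}. If a nonzero element $\lambda$ of a finitely generated field is not a root of unity, then the field embeds in a local field $\mathbb K$ with $|\lambda|\neq1$ \cite[Lemma 4.1]{Tits}. We use the normalized modulus of $\mathbb K$. A rational $m$-canonical form $u$ on a smooth projective $\mathbb K$-variety $T$ gives a measure $|u|^{1/m}$ on $T(\mathbb K)$. This construction commutes with birational maps, and proper subvarieties have measure zero. The measure is locally finite where $(T,-\frac1m\dv u)$ is sub-klt.

\begin{thm}\label{nonlc}
Let $T$ be a smooth projective variety and let $B$ be a $\Q$-divisor with simple normal crossing support. Assume that $m(K_T+B)$ is Cartier and free, and that $H=H^0(T,m(K_T+B))$ defines a morphism $f\colon T\to Z$ with connected fibers onto a normal variety. Put $V=\lfloor B^{\geq1}\rfloor$ and assume that $f(V)\neq Z$.

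Let $\mathsf G$ be a finitely generated group of crepant birational self-maps of $(T,B)$. Suppose that there are $s_1,\dots,s_r\in H$ without common zeros on $V$ such that $g^*s_i-s_i$ vanishes on the scheme $V$ for all $g\in\mathsf G$ and all $i$. Then the image of $\mathsf G$ in $\GL(H)$ is finite.
\end{thm}

\begin{proof}
A section $s$ vanishes on the scheme $V$ if and only if $v(s)+a(v)>0$ for every divisor $v$ over $T$. So these sections form a $\mathsf G$-stable subspace, and the hypotheses persist on higher log resolutions. By Schur's theorem on finitely generated torsion linear groups, it suffices to show that each $g\in\mathsf G$ has finite order on $H$.

\setcounter{step}{0}
\begin{step}
We show that the eigenvalues of $g$ are roots of unity.

We may replace each $s_i$ by its component in the generalized eigenspace for $1$, since its other components vanish on $V$. Suppose that $g^*u=\lambda u$, where $u\neq0$ and $\lambda$ is not a root of unity. Define all the data, including a point of $T$, over a finitely generated field, and embed this field in $\mathbb K$ as above. Replacing $g$ by $g^{-1}$ if necessary, we have $|\lambda|>1$.

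Fix a basis $(u_j)$ of $H$. On $T(\mathbb K)$ put $\|s\|=|s|/\max_j|u_j|$ and $\mu=\max_j|u_j|^{1/m}$. With $\rho_l=\max_j\|g^{l*}u_j\|$, we have almost everywhere
\[
g^{l*}\mu=\rho_l^{1/m}\mu,\qquad \|s_i\|\circ g^l=\|g^{l*}s_i\|/\rho_l .
\]
Choose a compact set $\Omega$ of positive measure on which $u$ has no zero. On $\Omega$ we have $\rho_l\geq\mathrm{const}\cdot|\lambda|^l$, while $\|g^{l*}s_i\|$ grows at most polynomially. Thus $\mu(g^l\Omega)\to\infty$. On the other hand, for any $\varepsilon>0$ and large $l$, the set $g^l\Omega$ lies in $\{\max_i\|s_i\|\leq\varepsilon\}$ up to a null set. For small $\varepsilon$ this compact set is disjoint from $V$, so it has finite measure. This is a contradiction.
\end{step}

\begin{step}
We show that $g$ cannot act as a nontrivial unipotent element. As in \cite{HX}, we restrict to a general orbit.

Otherwise the Zariski closure of the powers of $g$ is a group $\mathbb G_a$ acting nontrivially on $Z$. Blowing up $T$, we may assume that $T$ maps to a rational quotient of $Z$ by $\mathbb G_a$. Let $(T_0,B_0)$ be a general fiber. It has a surjection $x\colon T_0\to\PP^1$ onto the normalization of an orbit closure, and $g$ acts on $T_0$ with $g^*x=x+1$. Dividing by a fixed form from the quotient, we regard elements of $H$ as $m$-canonical forms on $T_0$. We have $m(K_{T_0}+B_0)\sim d\,x^*\infty$ with $d>0$.

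Take a nonzero invariant $u\in H$. It has no zero on the general orbit. So every element of $H$ restricts to $P(x)u$ for a polynomial $P$ of degree at most $d$. The set $f(V)$ is invariant and different from $Z$, so $V_0=V|_{T_0}$ lies over $\infty$. If $V_0\neq0$, then some $s_i$ has $\deg P=d$. Its difference $(P(x+1)-P(x))u$ has a simple zero at $\infty$. Hence $V_0\leq x^*\infty$ in every case. Near the fiber over $\infty$ we obtain
\[
-\tfrac1m\dv(u/x^m)=B_0-(1+\tfrac dm)x^*\infty\leq B_0-V_0 .
\]
The right-hand side is sub-klt. This contradicts Lemma \ref{transl}.\qedhere
\end{step}
\end{proof}

For Theorem \ref{fin} we also need a standard argument with residues.

\begin{lem}\label{res}
Let $x\colon S\to Z$ be a proper morphism from a manifold. Let $u$ be a meromorphic $m$-canonical form, with $m$ even, such that $B=-\frac1m\dv u$ is a subboundary with simple normal crossing support. Let $g$ be a bimeromorphic self-map with $g^*u=\lambda u$ and $xg=\gamma x$, where $\lambda\in\C^*$ and $\gamma\in\Aut Z$. Let $Z'\subset Z$ be a compact $\gamma$-invariant subvariety. Let $\mathcal T$ be the set of strata of least dimension among those mapping onto $Z'$.

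If $\mathcal T\neq\emptyset$, then there are $T\in\mathcal T$, an integer $1\leq l\leq\#\mathcal T$, and a bimeromorphic self-map $\phi$ of $T$ with $\phi^*u_T=\lambda^lu_T$ and $x\phi=\gamma^lx$. Here $u_T$ is the residue of $u$.
\end{lem}

\begin{proof}
Over a neighborhood of $Z'$, write $g=\beta\alpha^{-1}$ with projective log resolutions $\alpha$ and $\beta$. Under a crepant log resolution, every stratum is the bimeromorphic image of a stratum. Moreover, every stratum upstairs maps onto a stratum, and contains one mapping bimeromorphically onto the same image. These facts concern only the modification; see \cite[proof of Lemma 4.9]{F00} and \cite[Lemma 2.30]{F}.

So each $T\in\mathcal T$ lifts bimeromorphically through $\alpha$. By minimality, $\beta$ maps the lift bimeromorphically onto a member of $\mathcal T$. Both maps preserve residues. This defines a self-map of the finite set $\mathcal T$, and we compose along a cycle.
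\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
It suffices to treat a countable subgroup $\mathsf G$. Let $\pi^{-1}(y)$ be Moishezon, and let $r$ be the rank of the torsion-free sheaf $\pi_*\cO_X(m(K_X+\Delta))$.

\setcounter{step}{0}
\begin{step}
We reduce to a family over a disc.

Take a log resolution of $(X,\Delta)$ near the fiber. Outside countably many nowhere dense analytic subsets of $Y$, this resolution is log smooth over $Y$ and the direct image is locally free and commutes with base change. There we may also assume that every $g\in\mathsf G$ restricts to a bimeromorphic map of fibers, and that $\rho_m(g)$ remains nontrivial if it is nontrivial. Choose a map from a disc to $Y$, sending $0$ to $y$, whose image lies in none of these subsets. A very general line in a chart of a resolution of $Y$ will do. Compose it with $t\mapsto t^{r!}$.

We pull back, keep the components dominating the disc, and resolve. This gives a manifold $M$, proper over the disc, whose central fiber $M_0$ is Moishezon. The group $\rho_m(\mathsf G)$ acts faithfully on an $r$-dimensional vector space $\mathcal V$ of relative $m$-canonical forms over the field of convergent Laurent series in $t$. All eigenvalues lie in this field, by Puiseux's theorem. Fix a simple normal crossing divisor $\Lambda\supset\Supp M_0$ such that $\omega\wedge(dt/t)^m$ is a section of $m(K_M+\Lambda)$ away from $M_0$ for every $\omega\in\mathcal V$.
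\end{step}

\begin{step}
We show that the eigenvalues are roots of unity of bounded order.

Let $g^*\omega=\lambda(t)\omega$ with $\omega\neq0$. We discard the components on which $\omega$ vanishes identically. Apply Lemma \ref{res} to $\omega^2$ on a log resolution of a very general fiber, with $Z$ a point. The residue on a minimal stratum has finite positive volume, so $|\lambda(t)|=1$. Hence $\lambda$ is constant.

Let $e$ be twice the product of the multiplicities of $M_0$. For a suitable integer $i$, the form $u=t^i(\omega\wedge(dt/t)^m)^e$ is a section of $em(K_M+\Lambda)$ which is nonzero on some component of $M_0$. Resolve its zero divisor. The strata of the resulting pair defined by $u$ are strict transforms of strata of $\Lambda$. Lemma \ref{res}, with $Z'=\{0\}$, gives a Moishezon manifold $T$ and a bimeromorphic map $\phi$ with $\phi^*u_T=\lambda^{el}u_T$. Here $l$ is bounded and the pair defined by $u_T$ is sub-klt. The total volume of $u_T$ over any local field of definition is finite, and it is positive if there is a rational point. So $\lambda$ is a root of unity.

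We bound its order as in \cite[\S14]{Ueno} and \cite[\S3.1]{FG}. An $em$-th root of $u_T$ is a holomorphic top form on a resolution $\widetilde T$ of a cyclic cover. A lift of $\phi$ acts on $H^{\dim T}(\widetilde T,\Q)$, and one of its eigenvalues is an $em$-th root of $\lambda^{el}$. The forms $u_T$ range in finitely many finite-dimensional spaces, one for each compact stratum of $\Lambda$. Resolving the covers in families, we may therefore bound the Betti numbers of $\widetilde T$. This bounds the degree, and hence the order, of $\lambda$.
\end{step}

\begin{step}
Suppose that $g$ acts as a nontrivial unipotent element. Choose $u,u'\in\mathcal V$ with $g^*u=u\neq0$ and $g^*u'=u'+u$. On a log resolution of the components of a very general fiber where $u\neq0$, the function $x=u'/u$ is a morphism onto $\PP^1$ with $g^*x=x+1$. Apply Lemma \ref{res} to $u^2$ with $Z'=\PP^1$. We get a $2m$-canonical form $\eta$ on a stratum $T$, and a map $\phi$ fixing $\eta$ and translating $x$ by $l$. The pair defined by $\eta$ is sub-lc, and its horizontal coefficients are less than one by minimality. So the pair defined by $\eta/x^{2m}$ is sub-klt near $x^{-1}(\infty)$. This contradicts Lemma \ref{transl}, applied to $x/l$.
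\end{step}

Thus $\rho_m(\mathsf G)$ has bounded exponent. It is finite by Burnside's theorem.
\end{proof}

\section{Semiampleness near a fiber}\label{s4}

We begin with an elementary substitute for a semi-resolution.

\begin{lem}\label{semires}
Let $(X,\Delta)$ be semi-log canonical with $K_X+\Delta$ $\Q$-Cartier. Let $\Delta'-\Delta$ be an effective $\Q$-Cartier divisor containing no component of the conductor. Let $F$ be a compact analytic subset containing no component of $X$ or of the conductor, and fix finitely many ideals cosupported in $F$. After shrinking $X$ around $F$, there are a projective morphism $p\colon M\to X$ from an snc space and a $\Q$-Cartier divisor $B$ with the following properties.
\begin{itemize}
\item[(1)] $K_M+B=p^*(K_X+\Delta')$. The given ideals become invertible, and their divisors and $B$ are supported on $\Lambda$.
\item[(2)] The normalization of $(M,B)$ is a crepant log resolution of an effective pair which is projective over $X$ and independent of the ideals.
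\item[(3)] $p_*\cO_M(l\lceil B^-\rceil)=\cO_X$ for all $l\geq0$.
\end{itemize}
If $X$ is normal, then $M$ is a manifold.
\end{lem}

\begin{proof}
Let $D$ be the normalization of the conductor divisor on $X^\nu$, and let $\tau$ be its involution. The different on $D$ is effective and $\tau$-invariant (see \cite[proof of Lemma 2.29]{F}). Let $P$ be the quotient of $D\times\PP^1$ by $(\tau,\,x\mapsto1/x)$. This involution fixes no divisor pointwise. So the different and $D\times\{0,\infty\}$ induce an effective pair on $P$, whose log canonical divisor is the pull-back of $K_X+\Delta'$. The image of $D\times\{0\}$ has a neighborhood $D\times\{|x|<1\}$.

Take a log resolution $M_1\to X^\nu$ of all the data on which the strict transform $D_1$ of the conductor is smooth. Write it as the blow-up of an ideal $\mathfrak b$ that is trivial at the general points of the conductor. Then $D_1$ is the blow-up of $\mathfrak b\cO_D$. Blow up the ideal $(\mathfrak b\cO_D,x)$ on $P$. The strict transform of $\{x=0\}$ is again $D_1$. Near it the blow-up is a neighborhood of the zero section in a line bundle over $D_1$, and the remaining boundary and the ideals are pulled back from $D_1$. Hence there is a further log resolution $M_2$ that is an isomorphism near $D_1$ \cite{BM}.

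Glue $M_1$ and $M_2$ along $D_1$. The two crepant boundaries have the same different on $D_1$, which gives (1) and (2). The divisor $\{x=0\}$ on $P$ is ample over $X$ and has trivial normal bundle. So both $M_1$ and $M_2$ carry relatively ample line bundles restricting to the same power of $\mathfrak b\cO_{D_1}$. Thus $p$ is projective.

Finally, $B^-$ is exceptional over $X^\nu\sqcup P$. So a local section of $p_*\cO_M(l\lceil B^-\rceil)$ is a function on $X^\nu$ whose restriction to $D$ is $\tau$-invariant. It descends to $X$, which is $S_2$ and has normal crossings in codimension one.
\end{proof}

The following definition isolates what we use. Its generality is needed in Section \ref{s5}.

\begin{defn}[Models]\label{model}
Let $X$ be a reduced complex space with a line bundle $\cL$ and a compact analytic subset $F$ in class $\mathcal C$. A \emph{model} is a projective morphism $p\colon M\to X$, together with a $\Q$-divisor $B$ supported on $\Lambda$, satisfying the following conditions.
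\begin{itemize}
\item[(M1)] Either $M$ is a manifold, or $(M,B)$ is as in Lemma \ref{semires}. No component of $M$ or of the double locus maps into $F$.
\item[(M2)] $K_M+B\sim_\Q c\,p^*\cL$ for a rational number $0<c<1$.
\item[(M3)] $p_*\cO_M(l\lceil B^-\rceil)=\cO_X$ for all $l\geq0$.
\item[(M4)] The set $\Sigma=p(\Supp B^{>1})$ lies in $F$. Locally over $X\setminus\Sigma$, the normalization of $(M,B)$ is crepant bimeromorphic to an effective pair proper over the base.
\end{itemize}
\end{defn}

We may always replace $\cL$ by a power. Given a model, put
\[
A=\lceil B^-\rceil,\qquad R=\lceil B^{>1}\rceil-\Supp B^{>1},\qquad N=A-R,\qquad \Gamma=B+N .
\]
Then $\Gamma$ is a boundary and $\Supp R\subset\Supp\Gamma$. The divisor $\lfloor\Gamma\rfloor$ consists of the components whose coefficient in $B$ is a positive integer. We have
\begin{equation}\label{adj}
\cL(N)\sim_\Q K_M+\Gamma+(1-c)\cL .
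\end{equation}

A \emph{center} is a subset $C\subset F$, not contained in $\Sigma$, which is the image of a stratum of $(M,B)$. A \emph{stage} is a union of $\Sigma$ and some centers. We choose $M$ so that the ideals of $F$, of $\Sigma$, and of all centers pull back to divisors supported on $\Lambda$. If a stratum of $(M,\Gamma)$ maps into one of these sets, then it lies in a component of $\lfloor\Gamma\rfloor$ which maps into the same set.

Let $E$ be the part of $\lfloor\Gamma\rfloor$ over $F$. For a center $C$, let $E_C$ be the sum of the components of $E$ mapping onto $C$. For a stage $\Sigma'$, let $E'$ be the part of $E$ over $\Sigma'$. All these divisors are Cartier. Define compact subspaces $X^\flat\subset X'\subset X^\sharp$ by the ideals
\[
J^\flat=p_*\cO_M(N),\qquad J'=p_*\cO_M(N-E'),\qquad J^\sharp=p_*\cO_M(N-E).
\]
The supports of $X^\flat$ and $X'$ are $\Sigma$ and $\Sigma'$. The largest stage gives $X^\sharp$. We use the notation $E''$, $J''$, $X''$ for a second stage $\Sigma''$.

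A function $u$ lies in $J^\flat$ exactly when $v(u)+a(v)\geq0$ for all divisors $v$ over the normalization of $M$. It lies in $J'$ (resp.~$J^\sharp$) when, in addition, the inequality is strict for $v$ over $\Sigma'$ (resp.~$F$). So these ideals and the centers do not change if we blow up $M$, or apply Lemma \ref{semires} again, to make further ideals invertible.

\begin{lem}\label{str}
The following statements hold for a model.
\begin{itemize}
\item[(1)] For stages $\Sigma'\subset\Sigma''$ we have
\[
J^\flat/J''=p_*\cO_{E''}(N),\qquad J'/J''=p_*\cO_{E''-E'}(N-E').
\]
\item[(2)] Let $x\in\Sigma$, and let $0\leq D\leq E$ be a Cartier divisor defined over a neighborhood of $x$. If $D$ meets $p^{-1}(x)$, then so does $D\cap R$.
\item[(3)] For a center $C$, the map $E_C\to C$ lifts to $q\colon E_C\to C^\nu$. We have $q_*\cO_{E_C}(A)=\cO_{C^\nu}$, and $q(R\cap E_C)$ is the preimage of $\Sigma$.
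\item[(4)] Locally over $X\setminus\Sigma$, every stratum $(S,B_S)$ is crepant bimeromorphic to an effective pair proper over the base.
\end{itemize}
\end{lem}

\begin{proof}
No stratum of $(M,\Gamma-E'')$ maps into $\Sigma''$. So the connecting maps to $R^1p_*\cO_M(N-E'')$ vanish by Theorem \ref{rel} (2). This proves (1).

For (2) we follow Ambro's connectedness argument \cite{Amb}. Suppose that $D\cap R=\emptyset$ over a neighborhood of $x$. By Theorem \ref{rel} (1) for $\Gamma-D$, the map $p_*\cO_M(A-D)\to p_*\cO_R(A)$ is surjective. A lift of $1$ is a function on $X$ that is $0$ on $p(D)$ and $1$ on $p(R)$. Both sets contain $x$, a contradiction.

For (3), let $\Sigma'$ be the union of $\Sigma$ and the centers strictly contained in $C$, and put $\Sigma''=\Sigma'\cup C$. Then $E''-E'=E_C$. All strata of $E_C$ dominate $C$, so the lifts of its components to $C^\nu$ glue to $q$. By (1), the sheaf $q_*\cO_{E_C}(A)$ is a fractional ideal, equal to $\cO_{C^\nu}$ away from $\Sigma'$. Also by (1), all sections of $q_*\cO_{E_C}(N-E')$ vanish over $\Sigma'$. Hence every fiber of $q$ over $\Sigma'$ meets $R+E'$. So each prime divisor of $C^\nu$ over $\Sigma'$ is dominated by a component of $(R+E')\cap E_C$. Such a component is not contained in $A$. Thus sections of $q_*\cO_{E_C}(A)$ have no poles. The last assertion is (2), applied to the part of $E_C$ over a germ of $C^\nu$.

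For (4), apply Lemma \ref{mmp} to the normalization of $M$, locally over $X\setminus\Sigma$. Since $S\not\subset\Supp B^-$, its strict transform is a stratum of a dlt pair. The different on it is effective.
\end{proof}

The next lemma is the key lifting statement. We write $R\vee E'$ for the componentwise maximum of the two divisors.

\begin{lem}\label{levine}
Let $\Sigma'$ be a stage and let $s\in H^0(X^\flat,\cL)$. Assume that the pull-back of $s$ to $R$ extends to a section $\sigma$ of $\cL$ on $R\vee E'$. Assume also that the zero divisor $H$ of $\sigma|_{E'}$ is smooth on every stratum of $\Lambda$ contained in $E'$. Then $s$ extends to $X'$.
\end{lem}

\begin{proof}
Choose local lifts $s_i$ of $\sigma$ to $M$. By Lemma \ref{str} (1) and the Leray spectral sequence, $H^1(X,\cL\otimes J^\flat/J')$ injects into $H^1(E',\cL(N))$. The obstruction to extending $s$ maps to the class $\delta$ of the cocycle $(s_k-s_i)$. We show that $\delta=0$.

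Put $n=\dim M$ and $\cP=\cO_M(K_M+E'-N)\otimes\cL^{-1}$. By \eqref{adj}, for a divisible $r$ we have
\[
\cP^{-r}\simeq\cO_M(r(\Gamma-E'))\otimes\cL^{r(1-c)} .
\]
Let $\theta_i$ be the product of $s_i^{r(1-c)}$ and the canonical section of $r(\Gamma-E')$. The $\theta_i$ agree on $E'$. Apply Lemma \ref{hodge} (1) to $E'$ with $\Xi=(\Gamma-E')|_{E'}+(1-c)H$. By Serre duality, it is enough to prove that $\delta\cup\xi\in H^{n-1}(E',\omega_{E'})$ has trace zero for every $\xi\in H^{n-2}(E',j_!\mathbb V)$.

Since $\Supp R\subset\Supp\Gamma$, the set $U=E'\setminus\Supp\Xi$ is open in the compact divisor $E'+R$. At a point of $U$, a germ $e$ with $e^r\theta=1$ has a unique lift $e_i\in\cP$ with $e_i^r\theta_i=1$. The rule $e\mapsto e_is_i$ defines local homomorphisms
\[
\psi_i\colon j_!\mathbb V\to\omega_{E'+R}=\cO_M(K_M+E'+R)/\cO_M(K_M).
\]
Write $s_k=s_i(1+w)$ at such a point. Then $w\in\cO_M(-(R\vee E'))$, so $w^2\in\cO_M(-R-E')$. Since $e_ks_k=e_is_i(1+w)^c$, we get
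\[
\psi_k(e)-\psi_i(e)=c\,e\,(s_k-s_i)\quad\text{in }\ \omega_{E'}\subset\omega_{E'+R}.
\]
As $c\neq0$, the class $\delta\cup\xi$ maps to zero in $H^{n-1}(E'+R,\omega_{E'+R})$. The trace map of $E'$ factors through that of $E'+R$. Hence $\delta=0$.
\end{proof}

\begin{prop}\label{key}
Consider a model.
\begin{itemize}
\item[(1)] If $\Sigma'=\Sigma$ and $\cL$ is generated on $X^\flat$, then $H^0(X',\cL)\to H^0(X^\flat,\cL)$ is surjective.
\item[(2)] Assume either that $\cL|_F$ is semiample, or that $F$ is Moishezon and $\cL$ is semiample on the normalization of every center. If $\cL$ is semiample on $X^\flat$, then it is semiample on $X^\sharp$.
\end{itemize}
\end{prop}

\begin{proof}
In (1), the divisor $E'$ is reduced and lies over $\Sigma$. So a section on $X^\flat$ pulls back to $R\vee E'$. A general section satisfies the hypothesis of Lemma \ref{levine} by Bertini's theorem. This proves (1).

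For (2), we know by (1) that $\cL$ is semiample at the stage $\Sigma$. We will enlarge the stage until it contains all centers.

\setcounter{step}{0}
\begin{step}\label{gen}
Let $\Sigma'\subset\Sigma''$ be stages and put $Q=E''-E'$. Suppose that $\cL|_Q$ is semiample, and that sections on $X''$ generate $\cL$ along $\Sigma'$. We claim that $\cL$ is semiample on $X''$.

Let $\varphi$ be the semiample fibration of $Q$, with connected fibers. Given $x\in\Sigma''\setminus\Sigma'$, take a point of $Q$ over $x$. If the fiber of $\varphi$ through it meets $p^{-1}(\Sigma')$, then a section on $X''$ that is nonzero at such an intersection point is nonzero at $x$. Otherwise some section of a power of $\cL|_Q$ vanishes on $Q\cap p^{-1}(\Sigma')$ but not on this fiber. By Lemma \ref{str} (1), a high power of it is a section of $\cL^l\otimes J'/J''$. It is nonzero at $x$. The claim follows by compactness.
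\end{step}

\begin{step}
We fix the order in which centers are added.

Let $Z$ be a closed analytic subset of a center. Let $\kappa(Z)$ be the largest Iitaka dimension of $\cL$ on the normalized components of $Z$, with $\kappa(\emptyset)=-\infty$. This number is monotone in $Z$. Call a center $C$ \emph{attached} if $\kappa(C\cap\Sigma)=\kappa(C)$.

For $k=0,1,\dots$ we first add all non-attached centers with $\kappa=k$ at once. Note that they contain no attached center with $\kappa=k$. We then add the attached centers with $\kappa=k$ one at a time, in order of increasing dimension. Write $\Sigma'\subset\Sigma''$ for one such enlargement. Replacing $\cL$ by a power, we assume that it is generated on $X'$. We must prove that it is semiample on $X''$.
\end{step}

\begin{step}
In this step we add an attached center $C$, so that $E''=E'+E_C$.

Let $C^\nu\to Z$ be the semiample fibration, and let $\varphi\colon E_C\to Z$ be the induced map. We may assume that $\cL$ is pulled back from an ample line bundle on $Z$. By Lemma \ref{str} (3), we have $H^0(E_C,\cL^l(A))=H^0(Z,\cL^l)$, and $R_C=R|_{E_C}$ maps onto $Z$.

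Let $T$ be a component of $E'\cap E_C$ that does not lie over $\Sigma$. Then $C_1=p(T)$ is a center. We show that it is attached. If not, put $P=E_{C_1}|_{E_C}$, which contains $T$. Since
\[
\dim\varphi(P\cap R_C)\leq\kappa(C_1\cap\Sigma)<\kappa(C_1)=\dim\varphi(T),
\]
there is a point $z\in\varphi(T)\setminus\varphi(P\cap R_C)$. For large $l$ the sheaf $\varphi_*\cO_{R_C}(-P)\otimes\cL^l$ is generated. So $\cL^l(-P)|_{R_C}$ has a section that is nonzero at a point over $z$. By Lemma \ref{hodge} (2), with $\Xi=(\Gamma-E_C-E_{C_1})|_{E_C}$, this section extends to $H^0(E_C,\cL^l(A-P))$. The extension comes from $Z$ and vanishes on $\varphi(P)$, which contains $z$. This is a contradiction.

Now let $s\in H^0(X',\cL)$. By Lemma \ref{hodge} (2), with $\Xi=(\Gamma-E_C)|_{E_C}$, there is $\sigma\in H^0(Z,\cL)$ agreeing with $s$ on the scheme $R_C$. Since $\varphi(R_C)=Z$, it is unique, and the sections $\sigma$ so obtained have no common zero.

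We have $\sigma=s$ on every component $T$ of $E'\cap E_C$. If $T$ lies over $\Sigma$, this follows from Lemma \ref{str} (3). Otherwise $p(T)$ is attached. Then $\sigma-s$ vanishes on $T\cap p^{-1}(\Sigma)$, which dominates the base of the semiample fibration of $T$. So it vanishes on $T$.

Thus $s$ and $\sigma$ glue to a section on $R\vee E''$. These sections depend linearly on $s$ and generate $\cL$ on $E''$. By Lemma \ref{levine}, $s|_{X^\flat}$ extends to $X''$ for general $s$. Step \ref{gen}, applied to $\Sigma\subset\Sigma''$, shows that $\cL$ is semiample on $X''$.
\end{step}

\begin{step}\label{vert}
From now on we add the non-attached centers with $\kappa=k$, which we call \emph{new}. Put $Q=E''-E'$. Every stratum of $(M,\Gamma-E')$ contained in $Q$ maps onto a new center. For each new center $C$ we have $\kappa(C\cap\Sigma')<k$.

Let $Q_1$ be either $Q$ or $E_C$ for a single new center $C$. Assume that $\cL|_{Q_1}$ is semiample. We claim that, on a suitable model, every section of $\cL(A)$ on $(R+E')|_{Q_1}$ extends to $Q_1$.

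By Lemma \ref{str} (1) and (3), a section of $\cL^l|_Q$ is the same as a collection of sections on the normalizations of the new centers that descends to $\Sigma''\setminus\Sigma'$. So in both cases the sections on $Q_1$ do not depend on the model.

Choose a section $h$ of a power of $\cL|_{Q_1}$ that vanishes on the preimage of $\Sigma'$. By the inequality above, we can require that it vanish on no subvariety of any $C^\nu$ involved that maps onto a new center. If $\mathfrak c$ is the conductor of $C^\nu\to C$, then $\mathfrak c$ and $h\mathfrak c$ define ideals of $\cO_C$. Pass to a model on which their preimages in $\cO_X$ become divisors supported on $\Lambda$. Then $\dv h$ is supported on $(\Lambda-Q_1)|_{Q_1}$ and contains no stratum of $(M,\Gamma-E')$. Lemma \ref{hodge} (2) applies with
\[
\cN=\cL(N-E')|_{Q_1},\qquad \Xi=(\Gamma-E'-Q_1)|_{Q_1}+\varepsilon\dv h,\qquad D=(R+E')|_{Q_1}
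\]
for small $\varepsilon>0$. This proves the claim.

For $Q_1=Q$, the claim and Lemma \ref{str} (1) show that $H^0(X'',\cL)\to H^0(X',\cL)$ is surjective. By Step \ref{gen}, it only remains to prove that $\cL|_Q$ is semiample. This is clear if $\cL|_F$ is semiample. So we assume that $F$ is Moishezon.
\end{step}

\begin{step}
In this step we construct the gluing maps, following Koll\'ar's theory of sources \cite[Chapter 4]{Kol}.

Fix a model on which Step \ref{vert} applies to every $E_C$ with $C$ new. From now on, a stratum means a stratum of $(M,\Gamma-E')$ contained in $Q$. Each stratum $S$ has a semiample fibration $S\to Z_S$ with $\dim Z_S=k$. If $T\subset S$, then $Z_T\to Z_S$ is finite and surjective. We may assume that $p^*\cL\simeq\cO_M(m(K_M+B))$ with $m$ even, and that the section ring of $\cL$ on each stratum is generated in degree one.

Fix an algebraic closure of $\C(Z_S)$. A \emph{marking} of a stratum $T\subset S$ is an embedding of $\C(Z_T)$ in it over $\C(Z_S)$. Marked strata correspond to the strata of the geometric generic fiber of $S\to Z_S$.

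\begin{claim}
For any two marked minimal strata $T,T'\subset S$ there is a crepant bimeromorphic map $g\colon(T,B_T)\dashrightarrow(T',B_{T'})$ which respects the markings and satisfies $g^*(\sigma|_{T'})=\sigma|_T$ for all $\sigma\in H^0(S,\cL)$.
\end{claim}

\begin{proof}[Proof of Claim]
The last condition implies that $g$ is crepant, because these sections generate $\cL$. We use induction on $\dim S$. There is nothing to prove if $S$ is minimal. Suppose that the geometric generic fiber of $B_S^{=1}$ is connected. The Claim holds within each of its components by induction, and two components that meet share a marked minimal stratum. So we conclude by composing maps.

Suppose that it is disconnected. Take a projective log resolution of $(S,B_S)$, and restrict it over an affine open subset of $Z_S$ that avoids the image of $S\cap p^{-1}(\Sigma')$. Connected components of fibers of $S\to X$ map to points of $Z_S$. So Lemma \ref{str} (4) allows us to apply Lemma \ref{mmp}. The resulting contraction is an isomorphism at the generic point of each stratum. Hence the reduced boundary is still disconnected on a general fiber.

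By Theorem \ref{link}, there are exactly two marked minimal strata. They are exchanged by the involution of the boundary over the base of the $\PP^1$-fibration. On the geometric generic fiber of this fibration, $\sigma$ is a constant multiple of $(dx/x)^m$. Its two residues agree since $m$ is even.
\end{proof}

Taking $T=T'$, we see that $Z_T\to Z_S$ is Galois and that its Galois group is induced by maps as in the Claim.
\end{step}

\begin{step}
We prove that $\cL|_Q$ is semiample.

Choose one map as in the Claim for each component $S$ of $Q$ and each pair of marked minimal strata in it. These finitely many maps generate a groupoid whose objects are the minimal strata. Its automorphism groups $\mathsf G_T$ are finitely generated.

For a minimal stratum $T$, the divisor $V_T=\lfloor B_T^{\geq1}\rfloor$ equals $(R+E')|_T$. It does not dominate $Z_T$. Let $s\in H^0(X',\cL)$. By Step \ref{vert} for $E_C$ and Lemma \ref{str} (3), each component $S$ of $Q$ carries a section $s_S$ of $\cL$ that agrees with $s$ on $(R+E')|_S$. Modulo sections vanishing on $V_T$, the restriction $s_S|_T$ is therefore independent of $S\supset T$. The generating maps preserve these classes, by the Claim and the valuative description of vanishing on $V_T$. As $s$ varies, the sections have no common zero on $V_T$. Theorem \ref{nonlc}, applied to a projective log resolution of $T$, shows that $\mathsf G_T$ acts on the section ring of $\cL|_T$ through a finite group.

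We now take norms, as in \cite{F00}. Choose one $T$ in each connected component of the groupoid, and a section of $\cL|_T$. Multiply its translates under the finite group, and transport the product to the other objects. Taking powers, we put all these sections in the same degree. By the Galois property, they descend to a section on each $Z_S$, independent of the minimal stratum of $S$ used. The resulting sections on the components of $Q$ agree on all minimal strata, and hence on all intersections of components. Since $Q$ is locally a union of coordinate subspaces, they glue. For a given point of $Q$, a general choice yields a section that is nonzero there. Thus $\cL|_Q$ is semiample.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By compactness we may assume that $W=\{y\}$. We replace $X$ and $Y$ by their products with a disc, and $y$ by $(y,0)$. This does not change $F$, and now $F$ contains no component of $X$ or of the conductor. Put $\cL=\cO_X(m(K_X+\Delta))$ for a divisible $m\geq2$. Apply Lemma \ref{semires} to $(X,\Delta)$ and $\mathfrak m_y\cO_X$, and write $\mathfrak m_y\cO_M=\cO_M(-G)$.

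For $t\geq0$, define $R_t$ from $B+tG$ as $R$ was defined from $B$. Let $X_t$ be the subspace defined by $p_*\cO_M(-R_t)$. Then $X_0=\emptyset$. The divisor $R_t$ is nondecreasing and left-continuous in $t$, and it jumps at a discrete set of rational numbers.

Given a rational $t$, take an integer $l>t$ and a general linear combination $h$ of generators of $\mathfrak m_y^l$. The crepant pull-back of $\Delta+\frac tl\dv\pi^*h$ is $B+tG+\frac tlH$, where $H$ is a general member of a free linear system. This gives a model with $X^\flat=X_t$ and $X^\sharp=X_{t+\varepsilon}$ for small $\varepsilon>0$. By Proposition \ref{key} (2) and induction over the jumps, $\cL$ is semiample on every $X_t$.

Choose $t_1$ such that $X_{t_1}$ has support $F$, and replace $\cL$ by a power that is generated on $X_{t_1}$. For $t\geq t_1$ there are no centers. So Proposition \ref{key} (1) lifts all sections through all later jumps, with this fixed $\cL$. Every section on $X_{t_1}$ therefore extends to a compatible system on the $X_t$. The divisors $R_t$ are cofinal with the multiples of $G$. By Grauert's comparison theorem,
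\[
\varprojlim_l H^0(lG,p^*\cL)=\bigl((\pi p)_*p^*\cL\bigr)^{\wedge}_y=(\pi_*\cL)^{\wedge}_y .
\]
Hence $(\pi_*\cL)_y$ generates $\cL$ along $F$. Since $\pi$ is proper, $\cL$ is $\pi$-generated over a neighborhood of $y$.
\end{proof}

\section{Nef log canonical divisors}\label{s5}

To prove Theorem \ref{nef}, we have to verify the hypothesis on centers in Proposition \ref{key} (2). Throughout this section we assume Conjecture \ref{nv} in dimensions at most $n$. The first lemma uses the threshold method of \cite{DHP} and \cite{HL}.

\begin{lem}\label{eff}
Let $T$ be a smooth projective variety of dimension at most $n$, and let $B$ be a $\Q$-divisor with simple normal crossing support. Assume that $L=K_T+B$ is nef, and semiample on each component of $B^{>1}$. Then $\kappa(T,L+B^-)\geq0$.
\end{lem}

\begin{proof}
Put $P=B^{>1}-\Supp B^{>1}$, $\Theta=B^+-P$, and $D=K_T+\Theta$. Then $(T,\Theta)$ is dlt and $D=L+B^--P$. If $D$ is pseudo-effective, we apply Conjecture \ref{nv}. So assume that it is not.

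Suppose first that $D+bL$ is not pseudo-effective for any $b$. For large $b$, run a $(D+bL)$-minimal model program with ample scaling. It ends with a Mori fiber space $T'\to Z$ \cite{BCHM}. By the bound on lengths of extremal rays, every step is $L$-trivial, so $L$ descends to $Z$. The transform of $P=L+B^--D$ is positive on general curves in the fibers. So a component of $P$ dominates $Z$. Since $L$ is semiample on this component, $L$ is semiample.

Otherwise, let $b>0$ be the least number for which $D+bL$ is pseudo-effective. Run the programs for a sequence of numbers increasing to $b$, treating the multiple of $L$ as the nef part of a generalized pair \cite[Lemma 4.4]{BZ}. By the ACC for generalized log canonical thresholds and the global ACC \cite[Theorems 1.5 and 1.6]{BZ}, one of the resulting Mori fiber spaces $f\colon T'\to Z$ has two further properties: $(T',\Theta'+bL')$ is generalized log canonical, and $D'+bL'$ is numerically trivial over $Z$. Here $L'$ is $f$-ample, so $b$ is rational. We can write $D'+bL'\sim_\Q f^*D_Z$ with $D_Z$ pseudo-effective.

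As before, a component $P_1$ of $P'$ dominates $Z$. It has coefficient one in $\Theta'$. Adjunction gives a generalized log canonical pair on $P_1^\nu$ whose nef part is semiample on a resolution. Replacing that part by a general member gives a log canonical pair whose log canonical divisor is $\Q$-linearly equivalent to the pull-back of $D_Z$. By Conjecture \ref{nv}, $\kappa(Z,D_Z)\geq0$.

On a common log resolution of $T$ and $T'$, take as boundary the strict transform of $\Theta$ plus the reduced exceptional divisor over $T$. For the chosen parameter $b'<b$, the program is $(D+b'L)$-negative. To retain this comparison at $b$ on the divisors that it contracts, we argue once more by adjunction, now over a base adapted to $T$.

Replace $T$ by this resolution, with the boundary just described. This adds an effective exceptional divisor to $D$, so it changes neither $b$ nor $\kappa(D+bL)$. On a general fiber of $T\to Z$, the divisor $D+bL$ is pseudo-effective and $\Q$-linearly equivalent to a divisor exceptional over $T'$. Such an exceptional divisor is effective. Hence
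\[
D+bL\sim_\Q E^h+E^v+f^*D_Z,
\]
where $E^h\geq0$ is horizontal and exceptional over $T'$, and $E^v$ is vertical.

Take a flattening $T_1\to Z_1$ of $T\to Z$, with $T_1$ normal, $Z_1$ smooth, and equidimensional fibers. Subtracting from the vertical part the largest possible pull-back over each prime divisor of $Z_1$, we write the pull-back of $D+bL$ as $f_1^*D_1+E_1$. Here $E_1\geq0$ misses some component over every prime divisor of $Z_1$, and its restriction to a general fiber is exceptional. By \cite[Chapter III, \S5]{Nak}, $E_1$ is contained in the negative part of the $\sigma$-decomposition of $f_1^*D_1+E_1$. So $D_1$ is pseudo-effective, and it suffices to prove that $\kappa(Z_1,D_1)\geq0$.

Resolve $T_1$, again adding the reduced exceptional divisor over $T$ to the boundary. Over $Z_1$, the generalized log canonical divisor is $\Q$-linearly equivalent to an effective divisor with the same two properties, up to components exceptional over $T_1$. A minimal model program with ample scaling over $Z_1$ first contracts its horizontal part. What remains is very exceptional, and is contracted as well \cite[Section 3]{Bir}. We reach a generalized log canonical pair whose log canonical divisor is the pull-back of $D_1$. The divisor $P_1$ survives and dominates $Z_1$. The adjunction argument above now gives $\kappa(Z_1,D_1)\geq0$.

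Thus $D+bL=(1+b)L+B^--P$ is $\Q$-effective on the original $T$, and so is $L+B^-$.
\end{proof}

\begin{prop}\label{centers}
Consider a model with $M$ a manifold and with $\cL$ semiample on $X^\flat$.
\begin{itemize}
\item[(a)] If $\dim M\leq n+1$, $F$ is Moishezon, and $\cL|_F$ is nef, then $\cL$ is semiample on the normalization of every center.
\item[(b)] If $\dim M\leq n$, $X$ is a compact normal Moishezon variety, and $\cL$ is nef, then $\cL$ is semiample.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\dim M$, proving (a) and then (b).

For (a), let $S$ be a component of $E_C$, and let $S\to X_S$ be the Stein factorization of $S\to C$. We check that $(S,B_S)\to X_S$ is a model, taking as its compact subset the image $\Sigma_S$ of $R\cap S$. By Lemma \ref{str} (2), $\Sigma_S$ is the whole preimage of $\Sigma$. So (M4) follows from Lemma \ref{str} (4). Condition (M3) holds away from $\Sigma_S$, since all divisors over $\Supp B_S^-$ are exceptional over the local effective models. It also holds along each prime divisor in $\Sigma_S$, since such a divisor is dominated by a component of $R\cap S$. By normality it holds everywhere. Conditions (M1) and (M2) are clear. Finally, $X_S^\flat$ maps to $X^\flat$. By (b) in lower dimension, $\cL$ is semiample on $X_S$, and hence on $C^\nu$.

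For (b), we may assume that $M$ is projective. By Lemma \ref{eff} and (M3), after replacing $\cL$ by a power, we have $\cL\simeq\cO_X(G)$ with $G\geq0$. We take $F=\Sigma\cup\Supp G$ and assume that $p^*G$ is supported on $\Lambda$. For rational $t\geq0$ and an integer $m>c+t$, the divisor $B+tp^*G$ gives a model for $\cL^m$, with constant $(c+t)/m$. Denote its data by $A_t$, $R_t$, $\Gamma_t$, and $X_t=X^\flat$. Its subspace $X^\sharp$ contains $X_{t+\varepsilon}$ for small $\varepsilon>0$. By (a), Proposition \ref{key} (2), and induction over the jumps, $\cL$ is semiample on every $X_t$.

Choose $t_1$ such that $X_{t_1}$ has support $F$, and then $m>c+t_1$ such that $\cL^m$ is generated on $X_{t_1}$. Proposition \ref{key} (1) lifts its sections through every jump $t<m-c$. So $\cL^m$ is generated on $X_t$ for $t=m-c$. For this value of $t$,
\[
\cL^m(A_t-R_t)\sim_\Q K_M+\Gamma_t .
\]
By Lemma \ref{hodge} (2) on $M$, the sections extend from $R_t$ to $H^0(M,\cL^m(A_t))=H^0(X,\cL^m)$. Thus $\cL^m$ has no base point on $F$. It has none outside $\Supp G$ either.
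\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
By Theorem \ref{main} (i), it suffices to treat the normalization of $X$. So we assume that $X$ is normal, and we repeat the proof of Theorem \ref{main}. There $M$ is now a manifold of dimension at most $n+1$. At each jump, Proposition \ref{centers} (a) supplies the hypothesis of Proposition \ref{key} (2). The rest of the proof is unchanged.
\end{proof}

\section{Examples}\label{s6}

We end by showing that the assumptions on the fiber are needed.

\begin{ex}[Das \cite{Das}]\label{ex1}
Let $S$ be a non-projective K3 surface with an automorphism $g$ that multiplies the holomorphic two-form by a number which is not a root of unity \cite{McM}. In $S\times\PP^1$, glue $S\times\{0\}$ to $S\times\{\infty\}$ by $g$. The resulting threefold $X$ is in class $\mathcal C$, and its normalization has trivial log canonical divisor. However, $H^0(X,mK_X)=0$ for all $m>0$. So Theorems \ref{main} (i) and \ref{nef} fail in class $\mathcal C$. The surface $S$ shows the same for Theorem \ref{fin}.
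\end{ex}

\begin{ex}\label{ex2}
Let $Y$ be the upper half-plane. For $\tau\in Y$, let $H_\tau$ be the Hopf surface obtained by dividing $\C^2\setminus\{0\}$ by
\[
(z,w)\mapsto(e^{2\pi i\tau}z,\ e^{-2\pi i/\tau}w).
\]
The coordinate axes give disjoint elliptic curves $\C/(\mathbb Z+\tau\mathbb Z)$ and $\C/(\mathbb Z+\tau^{-1}\mathbb Z)$. We glue them by $\zeta\mapsto\zeta/\tau$. This gives a proper family $\pi\colon X\to Y$ of normal crossing surfaces.

The form $\Omega=dz/z\wedge dw/w\wedge d\tau$ trivializes the log canonical divisor of $X^\nu$. Its two residues differ under the gluing by the factor $-\tau^{\pm1}$. So, for even $m$, the form $f(\tau)\Omega^m$ descends to $X$ exactly when $f(\tau)(\tau^m-1)=0$. Thus $\pi_*\cO_X(mK_X)=0$ for all $m>0$. On the other hand, $4K_X$ is trivial on the fiber over $\tau=i$. So, for arbitrary proper morphisms, semiampleness on the fiber and on the whole normalization together do not suffice.
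\end{ex}

\end{document}
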